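\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\CC{{\mathbf C}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}

\begin{document}

\title{On the gonality of arbitrary curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gonality of every member of a big, base point free complete linear system on a $K3$ surface, in any characteristic. The curves may be singular, reducible or nonreduced, and linear series are given by semistable sheaves. The gonality is constant on the whole linear system, except in the Donagi-Morrison example and the generalized Eisenbud-Lange-Martens-Schreyer examples, where it drops by one exactly along a hyperplane.

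We also compute the Clifford index of every member and describe the exceptional curves.
\end{abstract}

\maketitle

\section{Introduction}

Harris and Mumford expected linearly equivalent smooth curves on a complex $K3$ surface to have the same gonality. This fails in the following situation, found in \cite{DM}.

\medskip
\noindent{\bf The Donagi-Morrison example.} Here $L\sim 3B$, where $B$ is globally generated and $B^2=2$. If $\pi:S\to\PP^2$ is the morphism given by $B$, the pull-backs of plane cubics form a hyperplane $\Lambda\subset|L|$. Its general member has gonality $4$, against $5$ for the general member of $|L|$.
\medskip

There is no other counterexample. This is due to Ciliberto and Pareschi \cite{CP} for ample $L$ and to Knutsen \cite[Thm.~1]{Kn} in general. The Clifford index of the smooth curves in $|L|$ is always constant, by Green and Lazarsfeld \cite{GL}. Later work, such as \cite{LC,Sh,Hab}, treats series of higher dimension, again on smooth curves.

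The purpose of this paper is to remove two hypotheses from the theorems of Knutsen and Green-Lazarsfeld: we allow {\it every} member of $|L|$, and {\it every} characteristic. Throughout, $S$ is a projective $K3$ surface over an algebraically closed field and $L$ is a globally generated line bundle on $S$ with $L^2=2g-2>0$.

On a reducible curve there are line bundles of any degree with many sections, so one has to restrict the sheaves considered. We use the usual condition from the theory of compactified Jacobians (cf. \cite{Ca,Pa}). A {\it semistable sheaf of degree $d$} on $C\in|L|$ is a coherent $\O_C$-module $F$, of the same length as $\O_C$ at each generic point of $C$, such that $\chi(F)=d+1-g$ and
\begin{equation}\label{eq:ss}
\chi(G)\leq \frac{c_1(G).L}{L^2}\,\chi(F)\quad\mbox{for all subsheaves } G\subset F.
\end{equation}
Such a sheaf is pure. The condition is intrinsic to $C$, since $c_1(G).L$ is the degree of $\omega_C$ on the cycle of $G$. If $C$ is integral, it says that $F$ is torsion free of rank one. We define $\gon C$ as the least degree of a semistable sheaf with $h^0\geq2$. For $g\geq4$ we define $\Cliff C$ as the least value of
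\[ \deg F-2(h^0(F)-1)=g+1-h^0(F)-h^1(F) \]
over semistable sheaves with $h^0(F),h^1(F)\geq2$. The {\it Clifford dimension} is the least value of $h^0(F)-1$ among the sheaves attaining this minimum. For smooth curves these are the classical invariants.

By a {\it decomposition} we mean a relation $L\sim M+N$ with $h^0(M),h^0(N)\geq2$. We set
\[ k:=\min\Big(\Big\{\Big\lfloor\frac{g+3}{2}\Big\rfloor\Big\}\cup\{M.N \;|\; L\sim M+N\mbox{ is a decomposition}\}\Big). \]

Once all curves are admitted, the gonality is nonconstant in a second family of linear systems. It was introduced in \cite{Kn}, extending \cite[Thm.~4.3]{ELMS} (see Remark \ref{rem:same}).

\medskip
\noindent{\bf The generalized ELMS examples.} Here $L\sim2D+\Gamma$, where $D$ is globally generated with $D^2>0$, $\Gamma$ is a smooth rational curve with $D.\Gamma=1$, and $k=D^2+1$. Then $g=2k$ and $\Gamma.L=0$, and the curves containing $\Gamma$ form a hyperplane $\Lambda=\Gamma+|2D|\subset|L|$.
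\medskip

Our main result says that nothing else happens.

\begin{mainthm}\label{thm:1}
If $(S,L)$ is neither the Donagi-Morrison example nor a generalized ELMS example, then $\gon C=k$ for every $C\in|L|$.

In these examples, $\gon C=k$ for every $C\in\Lambda$ and $\gon C=k+1$ for every $C\in|L|\setminus\Lambda$.
\end{mainthm}

For stable curves over $\CC$ the same result holds with the gonality defined by the closures of the gonality loci in $\overline{\mathcal M}_g$, see Corollary \ref{cor:stable}.

The Green-Lazarsfeld theorem does not extend verbatim to all curves (Remark \ref{rem:ex}), but its failure can be described exactly. Let $f(C)\geq0$ be the largest integer $f$ such that $C$ contains a sum of $f$ members of one and the same genus one pencil on $S$.

\begin{mainthm}\label{thm:2}
Assume $g\geq4$. For every $C\in|L|$,
\[ \Cliff C=\min\{k-2,\;g+1-2f(C)\}. \]
In particular $\Cliff C=k-2$ for all integral $C\in|L|$, and for all $C\in|L|$ if $k\geq4$.
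\end{mainthm}

Finally we extend the classification of {\it exceptional} curves, those with $\gon C>\Cliff C+2$, given in \cite[Thm.~2]{Kn}.

\begin{mainthm}\label{thm:3}
Let $g\geq4$ and $C\in|L|$, and assume that $C$ is integral or $k\geq4$. Then $C$ is exceptional if and only if $(S,L)$ is one of the examples above and $C\notin\Lambda$. In the Donagi-Morrison example such a curve has Clifford dimension $2$. In a generalized ELMS example it has Clifford dimension $r=\frac12D^2+1$, genus $4r-2$ and Clifford index $2r-3$.
\end{mainthm}

The proofs do not use the theorems of \cite{GL,CP,Kn}, but they owe much to earlier ideas. The lower bounds rest on Lazarsfeld's vector bundles and their endomorphisms \cite{Laz,GL,DM}, which were adapted to integral curves by G\'omez \cite{Go}. The new difficulty is that the sections of $F$ may be supported on a proper subcurve, and we show that \eqref{eq:ss} makes up for the resulting loss. The existence of pencils is obtained in \cite{CP,Kn} by infinitesimal and deformation arguments over $\CC$. We use instead Castelnuovo's count of secant planes, which was brought to bear on exceptional curves in \cite{ELMS}. A three-term recurrence shows that, for a suitable minimal decomposition, this number can vanish only in the two kinds of examples.

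Section \ref{S:prel} contains the facts we need on decompositions, specialization and Castelnuovo's number. Theorem \ref{thm:1} is proved in Section \ref{S:p1}, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{S:p2}.

\section{Some preliminary results}\label{S:prel}

We freely use that $\Pic S$ is an even lattice, the Hodge index theorem, and the formula $\chi(A)=\frac12A^2+2$. If $A$ is the class of a subcurve of a member of $|L|$, then $A^2\leq (A.L)^2/L^2\leq A.L$. Hence
\begin{equation}\label{eq:hodge}
A.(L-A)\geq0,\quad\mbox{and if $A.L>0$, equality holds only for $A\sim L$.}
\end{equation}

A {\it genus one pencil} is a base point free pencil $|E|$ with $E^2=0$ and integral general member. The following lemma is due to Saint-Donat \cite{SD}. We recall the argument to make clear that no characteristic is excluded.

\begin{lemma}\label{lem:sd}
Let $A,A'$ be nonzero effective classes without fixed components.
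\begin{itemize}
\item[(a)] $A$ is globally generated. If $A^2>0$, then the general member of $|A|$ is integral and $h^0(A)=\chi(A)$. If $A^2=0$, then the members of $|A|$ are the sums of $j$ members of a genus one pencil, for some $j\geq1$.
\item[(b)] $A.A'\geq2$, unless $A$ and $A'$ are multiples of the same genus one pencil.
\end{itemize}
\end{lemma}

\begin{proof}
An integral curve $Y\subset S$ has $h^1(-Y)=0$, so $h^0(Y)=\chi(Y)$. If $Y^2\geq0$, then $\omega_Y$ is globally generated \cite{Har}, and so is $\O_S(Y)$, as $h^1(\O_S)=0$.

If $|A|$ maps $S$ onto a surface, then $A^2>0$ and the general member is irreducible by Bertini's theorem. It is not of the form $jY$ with $Y$ integral and $j\geq2$, since $\dim|Y|<\dim|A|$ for such $Y$. Otherwise $|A|$ is composed with a pencil, so $A\sim jY$ with $Y$ integral and $h^0(A)\leq j+1$. Riemann-Roch then forces $Y^2=0$. This gives (a).

If $A.A'=0$, we conclude by the Hodge index theorem. If $A.A'=1$, then $|A|$ has an integral member, of positive arithmetic genus, on which $A'$ is globally generated of degree one. This is impossible.
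\end{proof}

If $N$ is a summand of a decomposition, so is its moving part $N_0$. Therefore
\begin{equation}\label{eq:deg}
N.L\geq N_0.L\geq N_0.(L-N_0)\geq k.
\end{equation}
A decomposition is {\it minimal} if $M.N=k$. The next two lemmas are variants of arguments in \cite[Lemma 2.1 and Prop.~4.1]{Kn}.

\begin{lemma}\label{lem:min}
We have $k\geq2$. If there is a minimal decomposition, then there is one with $N$ globally generated, $N^2=2n$ and $M^2=2m$, where $0\leq n\leq m$ and $4mn\leq k^2$.
\end{lemma}

\begin{proof}
If there is no minimal decomposition, then $k=\lfloor\frac{g+3}2\rfloor\geq2$. Otherwise, among the minimal decompositions with $N.L\leq M.L$, take one where $N$ has least degree with respect to an ample class.

If $\Gamma.N<0$ for an integral curve $\Gamma$, then $\Gamma^2=-2$, $\Gamma.M>0$, and $(M+\Gamma)+(N-\Gamma)$ is a decomposition with product $k+\Gamma.N-\Gamma.M+2\leq k$, against our choice. So $N$ is nef. As $M^2-N^2=(M-N).L$, we get $0\leq n\leq m$. The Hodge index theorem gives $4mn\leq k^2$, whence $k\geq2n$.

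Let $N_0$ be the moving part of $N$. We have $N^2\geq N.N_0\geq N_0^2$. If $N_0^2>0$, then $\chi(N_0)=h^0(N)\geq\chi(N)$, so these are equalities and $N\sim N_0$. If $N_0\sim jE$ for a genus one pencil $|E|$, then $j\geq n+1$, so $E.L\leq(k+2n)/(n+1)\leq k$, and $N\sim E$ by our choice. Thus $N$ is globally generated. Finally, if $n=0$, then $k=N.L\geq2$ by Lemma \ref{lem:sd}(b).
\end{proof}

\begin{lemma}\label{lem:uniq}
In the Donagi-Morrison example $k=4$, and the only minimal decomposition is $B+2B$. In a generalized ELMS example the only minimal decomposition is $D+(D+\Gamma)$.
\end{lemma}

\begin{proof}
Let $3B\sim M+N$ be a decomposition with $N.B\leq3$. Lemma \ref{lem:sd}(b), applied to the moving part of $N$, gives $N.B\geq2$. We have $M.N=3N.B-N^2$. If $N.B=3$, then $N^2\leq4$ and $M.N\geq5$. If $N.B=2$, then $N^2\leq2$, with equality only for $N\sim B$. The first assertion follows.

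Let $2D+\Gamma\sim M+N$ be minimal, with $\Gamma.N\geq0$, and put $R=D-N$. The equation $M.N=k$ reads $R^2=-R.\Gamma=\Gamma.N-1$. So $\Gamma.N$ is odd, and $\Gamma.M<0$. Then $(M-\Gamma)+(N+\Gamma)$ is a decomposition with product $k+2-2\Gamma.N$, whence $\Gamma.N=1$ and $R^2=0$. Applying \eqref{eq:deg} to $N=D-R$ and $M-\Gamma=D+R$, and using $D.L=2k-1$, we find $|R.L|\leq k-1$. If $R\neq0$, one of $\pm R$ has $h^0\geq2$. It is then a summand of a decomposition, as $L\mp R\sim(D\mp R)+(D+\Gamma)$. This contradicts \eqref{eq:deg}.
\end{proof}

\begin{rem}\label{rem:same}
In place of $k=D^2+1$, the definition in \cite{Kn} asks that no class $N$ satisfy $0\leq N^2\leq D^2-1$ and $0<N.(L-N)\leq D^2$. The two conditions agree. Such a class gives a decomposition by Riemann-Roch, so that $k\leq D^2$. Conversely, if $k\leq D^2$, the class $N$ of Lemma \ref{lem:min} is of this kind, because $N^2=k$ would force $L\sim2N$, whereas $D.L$ is odd.
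\end{rem}

The next lemma reduces existence questions to integral curves.

\begin{lemma}\label{lem:spec}
Let $\Sigma\subset|A|$ be a linear system with $A.L>0$. Assume that its general member is integral and carries a torsion free sheaf of rank one with $\chi=\chi_0$ and $h^0\geq a$. Then every $Y\in\Sigma$ carries a pure sheaf $F$ with cycle $Y$, such that $\chi(F)=\chi_0$, $h^0(F)\geq a$ and $\chi(G)\leq\chi_0\,(c_1(G).L)/(A.L)$ for all $G\subset F$.
\end{lemma}

\begin{proof}
Let $H=qL+H_0$ with $H_0$ ample. Subcurves of members of $|A|$ have finitely many classes, and $\chi(G)$ is an integer. So for $q\gg0$ every $H$-semistable pure sheaf of dimension one with $c_1=A$ and $\chi=\chi_0$ satisfies the stated inequalities. These sheaves have a projective moduli space, which is a good quotient of an open subset of a Quot scheme \cite{Lan}. The Fitting support defines a morphism from the moduli space to $|A|$. The condition $h^0\geq a$ is closed and invariant on the Quot scheme. Hence the Fitting supports of the $H$-semistable sheaves with $h^0\geq a$ form a closed subset of $|A|$. It contains the general member of $\Sigma$, and so all of $\Sigma$.
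\end{proof}

We turn to secant planes. Define polynomials $p_j(\kappa,\gamma)$ by
\begin{equation}\label{eq:P}
\sum_{j\geq0}p_j(\kappa,\gamma)t^j=(1-t)^\gamma\sum_{j\geq0}\frac1{j+1}\binom{\kappa+j}{j}\binom{\kappa+j-1}{j}t^j.
\end{equation}
Let $Y$ be a smooth curve of genus $\gamma$, and let $T$ be the tautological bundle of rank $2n$ on the symmetric product $Y^{(2n)}$ attached to a line bundle of degree $\kappa+2n$. Castelnuovo's formula for the virtual number of $2n$-secant $(n-1)$-planes to a curve in $\PP^{n+1}$ (see \cite[VIII, \S4]{ACGH} and \cite[\S1]{ELMS}) is the identity
\begin{equation}\label{eq:cast}
\int_{Y^{(2n)}}\big(c_n(T)^2-c_{n-1}(T)c_{n+1}(T)\big)=p_n(\kappa,\gamma).
\end{equation}
It holds in any characteristic, since a smooth curve with a line bundle lifts to characteristic zero and Chern numbers are constant in smooth families.

\begin{lemma}\label{lem:sec}
Let $N$ and $A$ be nonzero effective classes on $S$ with $N^2=2n>0$. Put $\kappa=N.(A-N)$ and $\gamma=\frac12A^2+1$. If $p_n(\kappa,\gamma)\neq0$ and $h^0(N-A)=0$, then every integral $Y\in|A|$ carries a torsion free sheaf of rank one and degree $\kappa$ with $h^0\geq2$.
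\end{lemma}

\begin{proof}
The Hilbert scheme $S^{[2n]}$ is smooth and projective of dimension $4n$. For any $A\in\Pic S$ consider the tautological integral
\[ I(A)=\int_{S^{[2n]}}c_{2n}(A^{[2n]})\cdot(c_n^2-c_{n-1}c_{n+1})(N^{[2n]}). \]
By Grothendieck-Riemann-Roch it is a polynomial function of $A$. The equation of a curve $Y\in|A|$ gives a section of $A^{[2n]}$ whose zero scheme is the Hilbert scheme of $Y$. If $A$ is very ample we may take $Y$ smooth, and \eqref{eq:cast} gives $I(A)=p_n(N.(A-N),\frac12A^2+1)$. Very ample classes are Zariski dense, so this holds for all $A$.

Choose $V\subset H^0(N)$ of dimension $n+2$. By Porteous' formula \cite[Thm.~14.4]{Fu}, the second factor of the integrand is represented by a cycle on the locus where $V\otimes\O\to N^{[2n]}$ has rank at most $n$. As $I(A)\neq0$, the section given by $Y$ vanishes somewhere on this locus. So there is a subscheme $Z\subset Y$ of length $2n$ with $h^0(N\otimes\I_Z)\geq2$. The sheaf $N\otimes\I_{Z/Y}$ is as required.
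\end{proof}

\begin{lemma}\label{lem:num}
Let $k,m,n$ be positive integers with $n\leq m$ and $4mn\leq k^2$, and let $g=m+n+k+1$. Then $p_n(k,g)\neq0$ in each of the following cases:
\begin{itemize}
\item[(i)] $k\geq m+n+2$;
\item[(ii)] $k=m+n+1$ and $m>n$;
\item[(iii)] $k=2m=2n$;
\item[(iv)] $k\geq4n$ and $(k,m,n)\neq(4,4,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p_j=p_j(k,g)$ and $P=\sum p_jt^j$. By \eqref{eq:P} we have $P=(1-t)^gy$, where $y={}_2F_1(k,k+1;2;t)$. Euler's transformation $y=(1-t)^{1-2k}{}_2F_1(2-k,1-k;2;t)$ gives
\[ P=(1-t)^{m+n+2-k}\sum_{j\geq0}\nu_jt^j,\qquad \nu_j=\frac1{j+1}\binom{k-1}{j}\binom{k-2}{j}. \]
Put $\nu_{-1}=0$. As $j(j+1)\nu_j=(k-j)(k-j-1)\nu_{j-1}$, the difference $\nu_j-\nu_{j-1}$ has the sign of $k-1-2j$ for $0\leq j\leq k-1$. In case (i) we get $p_n\geq\nu_n>0$. In case (ii), $p_n=\nu_n-\nu_{n-1}>0$. In case (iii), $p_n=(\nu_n-\nu_{n-1})-(\nu_{n-1}-\nu_{n-2})<0$.

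Consider case (iv), and put $h=m+n+2$. The hypergeometric equation $t(1-t)y''+(2-(2k+2)t)y'-k(k+1)y=0$ becomes
\begin{multline*}
t(1-t)^2P''+2(1-t)\big(1+(h-2)t\big)P'\\
+\big(2(h-1)-k(k-1)+(h-1)(h-2)t\big)P=0.
\end{multline*}
With $p_{-1}=0$, the coefficient of $t^{i-1}$ gives
\[ i(i+1)p_i=\big(k(k-1)-2i(h-i)\big)p_{i-1}-(h-i)(h-i+1)p_{i-2}. \]
Set $x_i=p_{i-1}/\binom hi$ for $0\leq i\leq n+1$. Then $x_0=0$, $x_1>0$ and
\[ x_{i+1}=\lambda_ix_i-x_{i-1},\qquad \lambda_i=\frac{k(k-1)}{i(h-i)}-2\qquad(1\leq i\leq n). \]
For $i\leq n-1$, the inequalities $4mn\leq k^2$ and $k\geq4n$ yield
\[ 4i(h-i)\leq4(n-1)(m+3)\leq k^2-\frac{k^2}n+12(n-1)<k^2-4k+3k. \]
So $\lambda_i>2$ for these $i$, and $0=x_0<x_1<\dots<x_n$. Moreover $4n(h-n)=4mn+8n\leq k(k+2)$, so that
\[ \lambda_n\geq\frac{2k-8}{k+2}. \]
If $n\geq3$, then $k\geq12$ and $\lambda_n>1$. If $n=2$, then $\lambda_2\geq\frac45$ and $x_2>2x_1$. If $n=1$, then $\lambda_1\geq0$, with equality only for $k=m=4$. In all cases $x_{n+1}>0$, that is, $p_n>0$.
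\end{proof}

\section{Proof of Theorem 1}\label{S:p1}

We refer to the Donagi-Morrison example and the generalized ELMS examples simply as {\it the examples}. We start with the lower bound.

\begin{prop}\label{prop:low}
Every $C\in|L|$ satisfies $\gon C\geq k$. In the examples, $\gon C=k$ implies $C\in\Lambda$.
\end{prop}

\begin{proof}
Let $F$ be a semistable sheaf of degree $d$ on $C$, and $V\subset H^0(F)$ a subspace of dimension two. Since $k\leq g$, and $k<g$ in the examples, we may assume $d\leq g-1$. Then all subsheaves of $F$ have $\chi\leq0$.

Let $F_1$ be the image of $V\otimes\O_S\to F$, and put $A=c_1(F_1)$ and $t=A.L/L^2\in[0,1]$. As $F_1$ is pure, there is an exact sequence
\[ 0\to\E^*\to V\otimes\O_S\to F_1\to0 \]
with $\E$ locally free of rank two, $c_1(\E)=A$ and $c_2(\E)=\chi(F_1)+\frac12A^2$. Condition \eqref{eq:ss} for $F_1$ becomes
\begin{equation}\label{eq:c2}
2c_2(\E)+A.(L-A)\leq2td.
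\end{equation}

Suppose that $\E$ is simple. Then $A^2-4c_2(\E)+8=\chi(\E\otimes\E^*)\leq2$. By \eqref{eq:c2} and \eqref{eq:hodge},
\[ 4td\geq A^2+6+2A.(L-A)\geq A.L+6=tL^2+6. \]
Hence $t>0$ and $4d\geq L^2+6$, that is, $d\geq\lfloor\frac{g+3}2\rfloor$. So $d\geq k$, and $d>k$ in the examples.

Suppose now that $\E$ is not simple. Subtracting an eigenvalue from a nonscalar endomorphism, we get an endomorphism of rank one. Saturating its image gives
\begin{equation}\label{eq:dm}
0\to M\to\E\to N\otimes\I_Z\to0,
\end{equation}
where $Z$ is finite and both line bundles $M$ and $N$ receive nonzero maps from $\E$.

We claim that $h^0(Q)\geq2$ for any line bundle $Q$ with $\Hom(\E,Q)\neq0$. If not, a nonzero map $Q^{-1}\to\E^*\subset V\otimes\O_S$ has the form $v\otimes s$, with $v\in V$ and $s\in H^0(Q)$. Then $s$ annihilates $v$. By purity, $v$ generates a subsheaf $\O_\Delta\subset F$ for some divisor $0<\Delta\leq\operatorname{div}(s)$. From $-\frac12\Delta^2=\chi(\O_\Delta)\leq0$ we get $h^0(Q)\geq h^0(\Delta)\geq2$, which proves the claim.

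Since $M+N\sim A$ and $L-A$ is effective, both $M$ and $N$ are summands of decompositions of $L$. As $c_2(\E)=M.N+\operatorname{length}Z$, we deduce from \eqref{eq:c2} that
\begin{align*}
2k&\leq M.(L-M)+N.(L-N)\\
&=2M.N+A.(L-A)\leq2td-2\operatorname{length}Z.
\end{align*}
Thus $d\geq k$. If $d=k$, then $t=1$, $Z=\emptyset$, and $M$ and $N$ are summands of minimal decompositions. Note that the determinant of $V^*\otimes\O_S\to\E$ defines the cycle of $F_1$, which is a subcurve of $C$. We now use Lemma \ref{lem:uniq}.

In the Donagi-Morrison example, $t=1$ forces $\{M,N\}=\{B,2B\}$, and \eqref{eq:dm} splits since $h^1(\pm B)=0$. So the equation of $C$ lies in the image of $H^0(B)\otimes H^0(2B)$. As $H^0(2B)=\operatorname{Sym}^2H^0(B)$, this means $C\in\Lambda$.

In a generalized ELMS example, either $M\sim N\sim D$ or $\{M,N\}=\{D,D+\Gamma\}$, because $L-A$ is effective. In the first case the cycle of $F_1$ is $C-\Gamma$. In the second, \eqref{eq:dm} splits since $h^1(\pm\Gamma)=0$. All sections of $D+\Gamma$ vanish on $\Gamma$, hence so does the determinant. In both cases $C\in\Lambda$.
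\end{proof}

For the upper bounds, recall from Lemma \ref{lem:sd} that the general member of $|L|$ is integral. Having planar singularities, it is smoothable. The existence theorem for special divisors \cite{KL} and the properness of relative compactified Jacobians \cite{AK} show that it carries a torsion free sheaf of rank one and degree $\lfloor\frac{g+3}2\rfloor$ with $h^0\geq2$. By Lemma \ref{lem:spec},
\begin{equation}\label{eq:bn}
\gon C\leq\Big\lfloor\frac{g+3}2\Big\rfloor\quad\mbox{for all }C\in|L|.
\end{equation}

\begin{prop}\label{prop:up}
If $(S,L)$ is not one of the examples, then $\gon C\leq k$ for all $C\in|L|$.
\end{prop}

\begin{proof}
By \eqref{eq:bn} we may assume that there is a minimal decomposition, which we take as in Lemma \ref{lem:min}. By Lemma \ref{lem:spec} it is enough to find a torsion free sheaf of rank one and degree $k$ with $h^0\geq2$ on each integral $C\in|L|$. If $n=0$, take $\O_C(N)$. If $n\geq1$, Lemma \ref{lem:sec} reduces us to checking that one of the cases of Lemma \ref{lem:num} occurs. Put $R=M-N$, so that
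\[ R^2=2(m+n-k),\qquad R.L=2(m-n)\geq0,\qquad R.N=k-2n. \]

Assume $R^2<0$. We are in case (i) or (ii), unless $m=n$ and $k=2n+1$. In the latter case $R^2=-2$, $R.L=0$ and $R.N=1$. So $R$ is effective, its components are smooth rational curves orthogonal to $L$, and one of them, say $\Gamma$, has $\Gamma.N=1$. From $L\sim2N+R$ we get $\Gamma.R=-2$. Then $(R-\Gamma)^2=(R-\Gamma).L=0$, so $R\sim\Gamma$. This is a generalized ELMS example, which we have excluded.

Assume $R^2\geq0$. If $R=0$, we are in case (iii). Otherwise $R.L>0$ and $h^0(R)\geq2$, so $L\sim R+2N$ is a decomposition. Hence $2(k-2n)\geq k$, that is, $k\geq4n$. We are then in case (iv), unless $(k,m,n)=(4,4,1)$. For these values $(M-2N)^2=(M-2N).N=0$, so $L\sim3N$, and this is the Donagi-Morrison example.
\end{proof}

It remains to prove, in the examples, that $\gon C\leq k+1$ on $|L|$ and $\gon C\leq k$ on $\Lambda$.

In the Donagi-Morrison example, an integral $C\in|L|$ carries the pencil $\O_C(B)(-x)$ of degree $5$, for any smooth point $x$. The general member of $\Lambda$ is irreducible by Bertini's theorem, and it is not a triple curve, since $\dim|B|=2$. So it is an integral double cover of a smooth cubic, and has a pencil of degree $4$. We conclude by applying Lemma \ref{lem:spec} to $|L|$ and to $\Lambda$.

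In a generalized ELMS example the first bound is \eqref{eq:bn}. Put $D^2=2n$. By Lemmas \ref{lem:sec} and \ref{lem:num}(iii), the integral members of $|2D|$ carry torsion free sheaves of rank one and degree $2n$ with $h^0\geq2$. These have $\chi=-2n=k+1-g$. For arbitrary $Y\in|2D|$, let $F$ be the sheaf provided by Lemma \ref{lem:spec}. As $\Gamma.L=0$ and all subsheaves of $\O_\Gamma(-1)$ have $\chi\leq0$, the sheaf $F\oplus\O_\Gamma(-1)$ is semistable of degree $k$ on $Y+\Gamma$. This completes the proof of Theorem \ref{thm:1}. \qed

\medskip
The curves $Y+\Gamma$ were used in \cite{AP,AF} to study the syzygies of exceptional curves. They are never stable, and this gives the following consequence.

\begin{cor}\label{cor:stable}
Over $\CC$, a stable curve $C\in|L|$ is a limit in $\overline{\mathcal M}_g$ of smooth curves of gonality at most $d$ if and only if $d\geq\gon C$. Outside the Donagi-Morrison example, this condition does not depend on the stable curve $C\in|L|$.
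\end{cor}

\begin{proof}
Such a limit carries a semistable sheaf of degree $d$ with $h^0\geq2$, by properness of the universal compactified Jacobian \cite{Ca,Pa}. In a generalized ELMS example, $C\notin\Lambda$ since $\omega_C$ is ample. So Theorem \ref{thm:1} gives the last assertion, and shows that $C$ is always a limit of smooth members of $|L|$ of gonality $\gon C$.
\end{proof}

\section{Proofs of Theorems 2 and 3}\label{S:p2}

For a pure sheaf $F$ of dimension one put $F^\vee=\mathcal{E}xt^1(F,\O_S)$. This duality preserves cycles and semistability, and exchanges $h^0$ and $h^1$. We need Clifford's theorem for integral curves (cf. \cite[Appendix]{EKS}), and include the standard proof.

\begin{lemma}\label{lem:cl}
Let $Y\subset S$ be an integral curve of arithmetic genus $p$, and $Q$ a torsion free sheaf of rank one on $Y$ with $h^0(Q),h^1(Q)\geq2$. Then $h^0(Q)+h^1(Q)\leq p+1$, and equality implies $\gon Y\leq2$.
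\end{lemma}

\begin{proof}
The pairing $H^0(Q)\times H^0(Q^\vee)\to H^0(\omega_Y)$ has no zero divisors, which gives the inequality. Take $Q$ of least degree for which equality holds. If $h^0(Q)=2$, then $\deg Q=2$. Otherwise choose smooth points $x,y$, a section of $Q^\vee$ vanishing at $x$ but not at $y$, and a nonzero section of $Q$ vanishing at both. These sections and their product identify $Q$, $Q^\vee$ and $\omega_Y$ with fractional ideals. For $Q_0=Q\cap Q^\vee$ we have $Q_0\cdot(Q+Q^\vee)\subset\omega_Y$, so $h^0(Q_0)+h^1(Q_0)\geq p+1$. Also $\O_Y(x)\subset Q_0\subsetneq Q$. Thus $h^1(Q_0)\geq2$ and $2h^0(Q_0)\geq\deg Q_0+2\geq3$, against the choice of $Q$.
\end{proof}

Call a nonzero vector bundle $\E$ on $S$ {\it admissible} if it is globally generated off a finite set and $\Hom(\E,\O_S)=0$. Then $c_1(\E)$ is effective without fixed components. Moreover $c_1(\E)\neq0$ and $s(\E):=h^0(\E)-\rk\E>0$, since otherwise $\E$ would be trivial.

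\begin{lemma}\label{lem:adm}
Let $F$ be a semistable sheaf on $C\in|L|$ with $2\leq a\leq b$, where $a=h^0(F)$ and $b=h^1(F)$. Put $\mu=(b-a)/L^2$. There is an admissible bundle $\E$ such that $A=c_1(\E)$ is the class of a subcurve of $C$, and
\[ s(\E)\geq a,\qquad \rk\E\geq a+\mu A.L. \]
\end{lemma}

\begin{proof}
Let $F_1\subset F$ be the subsheaf generated by the global sections. By \eqref{eq:ss}, $h^1(F_1)=a-\chi(F_1)\geq a+\mu\,c_1(F_1).L$. Let $G\subset F_1^\vee$ be the subsheaf generated by the global sections, and let $\E^*$ be the kernel of $H^0(G)\otimes\O_S\to G$. It is locally free and has no sections, and we have
\[ 0\to H^0(G)^*\otimes\O_S\to\E\to G^\vee\to0. \]
Here $A=c_1(G)$ and $\rk\E=h^0(G)=h^1(F_1)\geq a+\mu A.L$.

The dual $F_1\to G^\vee$ of the inclusion has a cokernel of finite length. So $G^\vee$, and hence $\E$, is globally generated off a finite set. The kernel of $F_1\to G^\vee$ is a subsheaf of $F$, so it has $\chi\leq0$. Therefore $\chi(G^\vee)\geq\chi(F_1)$. As $h^1(G^\vee)=h^1(F_1)$, we get $s(\E)=h^0(G^\vee)\geq a$.
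\end{proof}

We now break $\E$ into simple pieces by iterating the argument of \cite[Lemma 1.3]{Laz}. This is close to the harmonic filtrations of Shatova \cite{Sh}. We modify the pieces at each step, so that they stay admissible.

\begin{lemma}\label{lem:pieces}
Let $\E$ be admissible. There are nontrivial globally generated line bundles $N_1,\dots,N_\ell$ and positive integers $r_i,s_i$ such that $c_1(\E)-\sum N_i$ is effective or zero, and
\[ r_is_i\leq\tfrac12N_i^2+1,\qquad \sum r_i\geq\rk\E,\qquad\sum s_i\geq s(\E). \]
\end{lemma}

\begin{proof}
We use induction on the degree of $c_1(\E)$ with respect to an ample class. The universal extension $0\to H^1(\E)\otimes\O_S\to\widetilde\E\to\E\to0$ has $h^1(\widetilde\E)=h^2(\widetilde\E)=0$. It is admissible, with the same $c_1$ and $s$ as $\E$ and with rank at least $\rk\E$. So we may assume $h^1(\E)=0$. Then
\[ \chi(\E\otimes\E^*)=2s(\E)\rk\E-c_1(\E)^2. \]
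If $\E$ is simple, this is at most $2$, and we take $\ell=1$.

Otherwise there is a nonzero endomorphism $\varphi$ with $\det\varphi=0$. The saturation $\mathcal P\subset\E$ of its image is locally free. Let $\E_1\subset\mathcal P$ be the double dual of the subsheaf generated by $H^0(\mathcal P)$, and let $\E_2=(\E/\mathcal P)^{**}$. Both are globally generated off a finite set. The map $\varphi$ factors through $\E_1$ off a finite set, hence everywhere. So $\rk\E_1=\rk\mathcal P$, and each $\E_i$ receives a generically surjective map from $\E$. It follows that both are admissible. The class $c_1(\E)-c_1(\E_1)-c_1(\E_2)$ is effective or zero, the ranks add up, and $s(\E)\leq s(\E_1)+s(\E_2)$ because $h^0(\E_1)=h^0(\mathcal P)$. We conclude by induction.
\end{proof}

\begin{prop}\label{prop:cliff}
Let $F$ be a semistable sheaf on $C\in|L|$ with $a=h^0(F)\geq2$ and $b=h^1(F)\geq2$. Then $a+b\leq\max\{g+3-k,\,2f(C)\}$.
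\end{prop}

\begin{proof}
By duality we may assume $a\leq b$. Take $\mu$, $\E$, $A$ and $N_i,r_i,s_i$ from the two lemmas above, and put $N=\sum N_i$, $\alpha=\sum s_i$ and $\beta=\sum r_i$. Then $L-N$ is effective or zero, and
\begin{equation}\label{eq:ab}
\alpha\geq a,\qquad\beta\geq a+\mu N.L.
\end{equation}
By Proposition \ref{prop:low}, $b-a=g-1-\deg F<g-1$, so $\mu<\frac12$. As $a+b=2a+\mu L^2$, we obtain
\begin{equation}\label{eq:sum}
a+b\leq\alpha+\beta+\mu(L-N).L\leq\alpha+\beta+g-1-\tfrac12N.L.
\end{equation}

{\it Case 1: $\ell=1$.} Put $t=N.L/L^2\in(0,1]$. By \eqref{eq:ab} and \eqref{eq:hodge},
\[ tab+(1-t)a^2\leq\alpha\beta\leq\tfrac12N^2+1\leq tg+(1-t). \]
So $ab\leq g$. Since $(a-2)(b-2)\geq0$, this gives $a+b\leq\lfloor\frac g2\rfloor+2=g+3-\lfloor\frac{g+3}2\rfloor$.

\smallskip
{\it Case 2: $\ell\geq2$ and $N^2>0$.} We have $r_i+s_i\leq r_is_i+1\leq\chi(N_i)$. Choose an index $j$, arbitrarily if $\ell=2$, and such that $(N-N_j)^2>0$ if $\ell\geq3$. This is possible because two of the $N_i$ intersect positively. By Lemma \ref{lem:sd}(b), the graph on the indices $i\neq j$ in which $i,i'$ are joined when $N_i.N_{i'}\geq2$ is connected. So it has at least $\ell-2$ edges, and Riemann-Roch gives $\sum_{i\neq j}\chi(N_i)\leq\chi(N-N_j)$.

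Both $N'=N_j$ and $N''=N-N_j$ are summands of decompositions of $L$. Hence $2k\leq N'.(L-N')+N''.(L-N'')$, which yields
\[ \alpha+\beta\leq\chi(N')+\chi(N'')\leq\tfrac12N.L+4-k. \]
By \eqref{eq:sum}, $a+b\leq g+3-k$.

\smallskip
In the remaining cases $\ell\geq2$ and $N^2=0$. Then all $N_i$ are multiples of one genus one pencil $|E|$, and $\alpha=\beta=\ell$. Put $e=E.L$. We have $N.L\geq\ell e$, and $e\geq k$ since $L-2E$ is effective.

\smallskip
{\it Case 3: $e\geq4$.} By \eqref{eq:sum},
\[ a+b\leq g+3-e-\tfrac12(\ell-2)(e-4)\leq g+3-e. \]

{\it Case 4: $e\leq3$ and $A^2=0$.} As $A$ is nef and $A-E$ is effective, $A.E=0$. So $A$ is a multiple of $E$, and $f(C)\geq\ell$. By \eqref{eq:ab}, $a\leq\ell-\mu\ell e$. Hence $\mu\leq1/e$ and
\[ a+b\leq2\ell+\mu(L^2-2\ell e)\leq\max\{2\ell,\,L^2/e\}. \]
This suffices, since $2\leq k\leq e\leq3$ gives $L^2/e\leq g-1<g+3-k$.

\smallskip
{\it Case 5: $e\leq3$ and $A^2>0$.} Then $2\leq A.E\leq3$. Let $W\subset H^0(\E)$ be a general subspace of dimension $\rk\E$, and let $Y\in|A|$ be the divisor of the determinant of $W\otimes\O_S\to\E$. We claim that $Y$ is integral.

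If $\E$ is globally generated at $x$, the subspaces $W$ degenerating at $x$ form an irreducible Schubert divisor in the Grassmannian, which determines the kernel of the evaluation at $x$. All but finitely many members of $|E|$ are integral curves along which $\E$ is globally generated. On such a member the kernel is not constant, as $A.E>0$. So degenerating along it is a condition of codimension at least two on $W$, and $Y$ contains none of these members. Also, $Y$ contains no curve from any finite list fixed in advance. We apply this to the components of the other members of $|E|$, and to the smooth rational curves occurring in members of $|A|$. Then each component of $Y$ has degree at least two over $\PP^1$ under $|E|$. As $Y.E\leq3$, the claim follows.

The cokernel $Q$ of $W\otimes\O_S\to\E$ is torsion free of rank one on $Y$, with $h^0(Q)=s(\E)\geq a$ and $h^1(Q)\geq\rk\E\geq a+\mu A.L$. Arguing as for \eqref{eq:sum} and using Lemma \ref{lem:cl}, we get
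\[ a+b\leq h^0(Q)+h^1(Q)+g-1-\tfrac12A.L\leq g+1-\tfrac12A.(L-A)\leq g+1. \]
If $a+b\leq g$ we are done, since $k\leq3$. If $a+b=g+1$, then $Y\in|L|$ by \eqref{eq:hodge} and $\gon Y\leq2$ by Lemma \ref{lem:cl}. So $k=2$ by Proposition \ref{prop:low}, and again $a+b\leq g+3-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The lower bound on $\Cliff C$ is Proposition \ref{prop:cliff}.

Suppose that there is a minimal decomposition $L\sim M+N$. On an integral $C\in|L|$ the sheaf $\O_C(N)$ has $h^0\geq h^0(N)\geq2$ and $h^1\geq h^0(M)\geq2$, and $h^0(M)+h^0(N)\geq\chi(M)+\chi(N)=g+3-k$. By Lemma \ref{lem:spec}, $\Cliff C\leq k-2$ for all $C\in|L|$. If there is no minimal decomposition, then $\gon C=k=\lfloor\frac{g+3}2\rfloor\leq g-1$, and a sheaf computing the gonality gives the same bound.

Let $f=f(C)$. If $f\leq1$, then $g+1-2f\geq k-2$ and we are done. Otherwise write $C=E_1+\dots+E_f+\sum Y_j$, with the $E_i$ in one genus one pencil $|E|$ and the $Y_j$ integral, repetitions being allowed. Choose a line bundle $Q_j$ on $Y_j$ with $\chi(Q_j)=0$, and put $F=\bigoplus\O_{E_i}\oplus\bigoplus Q_j$. Every subcurve $\Delta\leq E_i$ has $\chi(\O_\Delta)=-\frac12\Delta^2\geq0$. So all subsheaves of $\O_{E_i}$, and hence of $F$, have $\chi\leq0$. Thus $F$ is semistable with $h^0(F)=h^1(F)\geq f$, and $\Cliff C\leq g+1-2f$. This proves the formula.

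An integral $C$ has $f=0$. If $k\geq4$ and $f\geq2$, then $e=E.L\geq k$ and $2g-2\geq fe\geq4f+2e-8$, so $g+1-2f\geq k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We have $\Cliff C=k-2$, so the first assertion follows from Theorem \ref{thm:1}. Let $C$ be exceptional. No sheaf with $h^0=2$ computes its Clifford index, as it would have degree $k$.

In the Donagi-Morrison example, Lemma \ref{lem:spec} applied to the restrictions of $B$ gives a semistable sheaf of degree $6$ on $C$ with $h^0\geq3$. As $\Cliff C=2$, it has $h^0=3$, and the Clifford dimension is $2$.

In a generalized ELMS example put $r=\frac12D^2+1$, so that $g=4r-2$ and $k=2r-1$. Let $F$ compute the Clifford index, with $a\leq b$. Then $a+b=g+3-k=2r+2$, and we have to show that $a=r+1$. We go through the proof of Proposition \ref{prop:cliff}. Case 1 is impossible, since $k<\lfloor\frac{g+3}2\rfloor$. If $\ell\geq2$ and $N^2=0$, then $e>k\geq3$ by Lemma \ref{lem:uniq}, and Case 3 gives a contradiction. So we are in Case 2, with equality everywhere.

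By Lemma \ref{lem:uniq}, the nef classes $N_j$ and $N-N_j$ both equal $D$, for each allowed choice of $j$. In particular $N_j^2>0$, so every other index is an allowed choice too. Hence all $N_i$ equal $D$, and $\ell=2$. From $r_i+s_i=r_is_i+1=r+1$ we get $s_i\in\{1,r\}$. Equality in \eqref{eq:sum} gives $a=s_1+s_2$. As $2<a\leq r+1$, we conclude that $a=r+1$.
\end{proof}

\begin{rem}\label{rem:ex}
The second term in Theorem \ref{thm:2} is needed, even for ample $L$. Let $S$ be a complex elliptic $K3$ surface with fibre $E$, section $\Gamma$ and $\Pic S=\ZZ E\oplus\ZZ\Gamma$, and let $L=7E+3\Gamma$. Then $g=13$ and $k=3$, so all members of $|L|$ have gonality $3$. The integral ones have Clifford index $1$, but the curves $E_1+\dots+E_7+3\Gamma$ have Clifford index $0$.
\end{rem}

\begin{rem}
Over $\CC$, the canonical ring of any $C\in|L|$ is the quotient of $\bigoplus_qH^0(qL)$ by a nonzero element of degree one, so its graded Betti numbers do not depend on $C$. Green's conjecture holds for the smooth members by \cite{AF}. If $k\geq4$, Theorem \ref{thm:2} therefore extends it to every $C\in|L|$: the least $p$ with $K_{p,2}(C,\omega_C)\neq0$ is $\Cliff C$.
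\end{rem}

\end{document}
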